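\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\Gm}{\widehat{\mathbb{G}}_m}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\ip}{\mathfrak{p}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
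\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Zilber--Pink on the $p$-adic formal ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Serban bounded the orders of the points at which a closed formal subscheme $X$ of a $p$-divisible formal group meets the divisible hull $\Gamma^{div}$ of a finitely generated group. We pass from the points of $\Gamma^{div}$ to the cosets through them of all formal subgroups at once. Over a finite extension of $\IQ_p$, we show that a non-degenerate $X$ of any dimension meets all these cosets transversally, outside a set which is nowhere dense modulo $p$. For curves, the exceptional points are defined over a single finite extension, and we obtain a form of Serban's theorem depending only on the rank of $\Gamma$. We also describe the points of $\Gamma^{div}$ on or near an arbitrary $X$, with no discreteness hypothesis.
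\end{abstract}
\maketitle

\section{Introduction}
The Zilber--Pink conjecture \cite{BMZ,Zil,Pin} concerns a subvariety $V$ of a semi-abelian variety in characteristic $0$. It predicts that, unless $V$ lies in a proper algebraic subgroup, the points of $V$ lying on some algebraic subgroup of codimension greater than $\dim V$ are not Zariski-dense. It implies the Mordell--Lang conjecture. For curves over $\overline{\IQ}$ it is due to Maurin \cite{Mau} in tori and to Habegger and Pila \cite{HP} in abelian varieties, and a proof for all subvarieties of abelian varieties over $\overline{\IQ}$ was recently announced \cite{OAI}.

In this paper we take up the question on the $p$-adic formal ball. Let $R\subset\calO_{\IC_p}$ be a complete discrete valuation ring with fraction field $K$, and let $\calF$ be an $n$-dimensional $p$-divisible formal group over $R$. Let $X=\Spf(A)\hookrightarrow\calF$ be a closed formal subscheme, and let $\Gamma\subset\calF(\overline K)$ be a finitely generated $\IZ_p$-module with divisible hull $\Gamma^{div}$. Serban \cite[Theorem 1.1]{Ser3} proved that a single power of $p$ takes $X\cap\Gamma^{div}$ into $\Gamma$, unless $X$ contains a coset of a formal subgroup of positive dimension. His conclusion extends to the points close to $X$ in any discrete subset of $\Gamma^{div}$.

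We replace the points $\gamma\in\Gamma^{div}$ by all \emph{$\Gamma$-cosets} $\gamma+H$, where $H$ runs over the formal subgroups of $\calF$ (see Section \ref{sec:goals}). We call $X$ a \emph{subvariety} if it is flat over $R$ and remains integral over all finite extensions of $R$. Its dimension is $d=\dim A-1$. It meets $\gamma+H$ \emph{transversally} at a common point $x$ if $T_xX\to\Lie(\calF/H)\otimes\IC_p$ is onto, which never happens when $\codim H>d$.

Formal subgroups move in $p$-adic families, and this makes the literal analogue of the conjecture false. For instance, for odd $p$ every point of $\Gm^n(\IZ_p)$ lies on a subtorus of dimension one. So if $X\subset\Gm^n$ is smooth over $\IZ_p$ and $d\le n-2$, the Zariski-dense set $X(\IZ_p)$ consists of unlikely intersections. We show that the conjecture holds once density is measured modulo $p$. Call $S\subset X(\IC_p)$ \emph{nowhere dense modulo $p$} if some $c\in A$, lying in no minimal prime of $pA$, satisfies $c(x)\in p\calO_{\IC_p}$ for all $x\in S$.

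\begin{theorem}\label{thm:ZP}
Let $K/\IQ_p$ be finite. Let $X\hookrightarrow\calF$ be a subvariety of dimension $d\ge1$ on which no nonzero invariant differential of $\calF$ vanishes. Then the points at which $X$ meets some $\Gamma$-coset non-transversally form a set which is nowhere dense modulo $p$. In particular, the intersection of $X$ with the union of all $\Gamma$-cosets of codimension greater than $d$ is nowhere dense modulo $p$.
\end{theorem}

For subvarieties of $\Gm^n$ over $\IZ_p$, the hypothesis says that $X$ lies in no proper coset. Theorem \ref{thm:linear} is a version valid for every subvariety. The bound on the codimension is optimal (Remark \ref{rem:sharp}). For curves we obtain more.

\begin{theorem}\label{thm:curves}
Let $K/\IQ_p$ be finite and let $X\hookrightarrow\calF$ be a subvariety of dimension one.
\begin{enumerate}
\item Suppose that $X$ lies in no proper coset. Then there is a finite extension $L/K$ such that $X(L)$ contains every point at which $X$ meets a $\Gamma$-coset of codimension at least two, or is tangent to one of codimension one.
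\item Suppose that $X$ lies in no coset of dimension one, and let $\rho\ge0$. There are $N$ and $\varepsilon<1$, depending only on $X$ and $\rho$, with the following property. For every finitely generated $\IZ_p$-module $\Gamma'\subset\calF(\IC_p)$ of rank at most $\rho$, the set $X\cap\Gamma'^{div}$ is covered by $N$ balls of radius $\varepsilon$.
\end{enumerate}
\end{theorem}

A ball of radius less than $1$ contains only points of bounded order modulo $\Gamma'$. Thus (2) is a uniform version of Serban's bound for curves, and it allows transcendental generators. Finally, for $\Gamma^{div}$ itself we sharpen Serban's theorem in all dimensions and over any $R$.

\begin{theorem}\label{thm:backward}
Let $X\hookrightarrow\calF$ be any closed formal subscheme and let $\lambda>1$. There are an integer $m$ and finitely many formal subgroups $H_i$ such that every $\alpha\in\Gamma^{div}$ lies on a coset $\gamma+H_i$ with $[p^m](\gamma)\in\Gamma$ and
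$$\dist(z,X)\le\lambda\dist(\alpha,X)\qquad\text{for all }z\in\gamma+H_i .$$
In particular, if $\alpha\in X$ then this coset is contained in $X$.
\end{theorem}

Rigidity results for torsion points of formal groups are due to Monsky \cite{Mon}, Serban \cite{Ser1,Ser2} and Berger \cite{Ber}, and lower bounds for the distance go back to Tate and Voloch \cite{TV}. The closest precedents for Theorems \ref{thm:ZP} and \ref{thm:curves} known to us are Coleman's work on ramified torsion points \cite{Col} and the $p$-adic approaches to Zilber--Pink of Dogra \cite{Dog}, Dogra--Pandit \cite{DP} and Dogra--Saha \cite{DS}. These concern algebraic varieties, and either take $p$ large or restrict to points of bounded ramification. Tangential intersections were studied in the algebraic setting by March\'e and Maurin \cite{MM}. The idea of deducing uniformity in the rank from Zilber--Pink for powers of a curve is Stoll's \cite{Sto}.

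Theorem \ref{thm:backward} is proved in Section \ref{sec:hulls} by refining the Galois argument of Boxall, Voloch and Serban \cite{Box,Vol,Ser3}. To let $H$ vary we use a different method in Section \ref{sec:ZP}. We construct polynomials in logarithms which vanish to high order at an exceptional point, as in the Schneider--Lang method, and compare volumes in the spirit of Bost \cite{Bos}. The Eisenstein polynomial of the point supplies a Schwarz lemma, and a lift of Frobenius turns it into an infinite descent. Section \ref{sec:app} treats curves and $p$-adic weights. It ends with the higher-dimensional analogue of Theorem \ref{thm:curves}(1), which we have not been able to prove.

\section{Unlikely intersections with divisible hulls}\label{sec:hulls}
\subsection{Goals and notations}\label{sec:goals}
This section is devoted to Theorem \ref{thm:backward}. Let $\pi$ be a uniformizer of $R$ and write $\Gal(L)$ for the absolute Galois group of $L$. Points of a formal scheme are $\IC_p$-points of its generic fibre, and tuples carry the maximum norm. If $X$ is defined by $I\subset R[[z_1,\dots,z_n]]$, then $\dist(\alpha,X)=\max_{f\in I}|f(\alpha)|$.

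We write the group law additively. The logarithm $\log:\calF(\IC_p)\to\IC_p^n$ is surjective with kernel $\calF[p^\infty]$, and its partial derivatives have coefficients in $R$. Put $\Gamma^{-m}=[p^m]^{-1}\Gamma$, so that $\Gamma^{div}=\bigcup_m\Gamma^{-m}$. For any finitely generated $\IZ_p$-module $\Gamma\subset\calF(\IC_p)$,
\begin{equation}\label{eq:ball}
\text{a ball of radius less than $1$ meets $\Gamma^{div}$ inside some $\Gamma^{-m}$.}
\end{equation}
Indeed, we may enlarge the ball to contain $\Gamma$. It is then a group with finite torsion on which $\log$ is bounded, and a bounded subset of $\IQ_p\log\Gamma$ lies in some $p^{-j}\log\Gamma$.

\begin{lemma}\label{lem:subgroups}
Let $V'$ be a subspace of the rational Tate module $V_p\calF$ which is stable under an open subgroup of $\Gal(K)$. Over a finite extension of $R$, independent of $V'$, there are homomorphisms $H\to\calF\to\calG$ of $p$-divisible formal groups, with $V_pH=V'$ and $H\to\calF$ finite, which give a short exact sequence on points.
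\end{lemma}
\begin{proof}
Every such $V'$ is stable under the identity component of the Zariski closure of the Galois image. After one finite extension, all of them are therefore stable under $\Gal(K)$. By \cite[Proposition 12]{Tat}, a Galois-stable direct summand of a Tate module is induced by a homomorphism from a $p$-divisible group. Applying this to $V'\cap T_p\calF$, and to its annihilator in the Tate module of the Cartier dual, gives $H$ and $\calG$.

The generic Lie algebra and the rational Dieudonn\'e module of the special fibre are exact functors of the rational Tate module \cite{Tat,Fon}. The first fact and the logarithm give exactness on points. The second shows that $H$ and $\calG$ are connected and that $H\to\calF$ is finite.
\end{proof}

We call these $H$ the \emph{formal subgroups} of $\calF$, identify their points with points of $\calF$, and write $\calG=\calF/H$. In $\Gm^n$ they are the formal subtori.

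Ultrafilters will be used to avoid repeated extraction of subsequences. Once an ultrafilter is fixed, limits and the words ``almost all'' refer to it. For families of nonnegative reals, $a\lesssim b$ means that for each $\lambda>1$ we have $a\le\lambda b$ at almost all indices.

\subsection{Backward orbits}
The first lemma is \cite[Lemma 2.3]{Ser3}, which follows \cite{Box,Vol}. We recall the argument.

\begin{lemma}\label{lem:kummer}
Let $r\ge2$ and let $L/K$ be finite. There is an $m$ such that for every $\beta\in\Gamma^{div}\setminus\Gamma^{-m}$, some $\sigma\in\Gal(L)$ makes $\sigma\beta-\beta$ a point of exact order $p^r$.
\end{lemma}
\begin{proof}
Enlarge $L$ so that $\Gamma$ and $\calF[p^r]$ are rational over it. Let $j$ be minimal with $p^j\beta\in\calF(L)$. By \eqref{eq:ball} we have $j\ge r$ if $m$ is large. Choose $\sigma\in\Gal(L)$ moving $p^{j-1}\beta$, so that $\tau=\sigma\beta-\beta$ has exact order $p^j$. As $\sigma\equiv1\bmod p^2$ on $T_p\calF$, the operator $\sum_{i<p^{j-r}}\sigma^i$ is $p^{j-r}$ times an automorphism. It sends $\tau$ to $\sigma^{p^{j-r}}\beta-\beta$, which thus has exact order $p^r$.
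\end{proof}

\begin{lemma}\label{lem:dense}
Let $H=\Spf R[[h_1,\dots,h_a]]$ be a $p$-divisible formal group, let $j\ge1$ and let $0<\varepsilon<1$. There is an $r$ such that every $g\in\calO_{\IC_p}[[h]]$ with a unit coefficient in degree at most $j$ satisfies $|g(\tau)|\ge\varepsilon$ for some $\tau\in H[p^r]$.
\end{lemma}
\begin{proof}
Choose $r$ and $e$ with $\varepsilon^e<|p|^{ra}$ and $ej<p^r$. The algebra $B=\calO_{\IC_p}[[h]]/([p^r])$ is a finite flat complete intersection, so its dual for the trace form is generated by the inverse of the Jacobian determinant \cite[Appendix]{MR}. This determinant is $p^{ra}$ times a unit. Hence $p^{ra}\chi\in B$ for every function $\chi:H[p^r]\to\calO_{\IC_p}$.

If $|g|<\varepsilon$ on $H[p^r]$, it follows that $g^e\in\mathfrak m_{\IC_p}B$. Over the residue field $[p]$ factors through Frobenius, so the reduction of $g^e$ vanishes to order at least $p^r$ at the origin. But its order is at most $ej$.
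\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:backward}]
For a formal subgroup $H$ put $d_H(\alpha)=\sup_{h\in H}\dist(\alpha+h,X)$. Let $I_H$ be the ideal generated by the coefficients of the series $f(z+h)$, for $f\in I$, in the coordinates $h$ of $H$. Then $d_H(\alpha)=\max_{f\in I_H}|f(\alpha)|$. As $H$ is divisible, it suffices to cover $\Gamma^{div}$ by finitely many of the sets
$$\{\alpha:\ p^m\alpha\in\Gamma+H,\quad d_H(\alpha)\le\lambda\dist(\alpha,X)\}.$$
If this is impossible, some ultrafilter on $\Gamma^{div}$ contains none of them. Choose $H$ maximal with $d_H(\alpha)\lesssim\dist(\alpha,X)$. Then for each $m$ we have $p^m\alpha\notin\Gamma+H$ for almost all $\alpha$. We enlarge $K$ so that all formal subgroups are defined over $R$.

Let $\calT$ be the set of $\tau\in\calF[p^\infty]$ such that, for every finite $L/K$ and almost all $\alpha$, some $\sigma\in\Gal(L)$ satisfies $\sigma\alpha\in\alpha+\tau+H$. It is a group, because $L$ may be taken to contain the coordinates of any given torsion point. Apply Lemma \ref{lem:kummer} to $\calF/H$. Since $(\calF/H)[p^r]$ is finite, one point of exact order $p^r$ serves for all $L$, and so $\calT/H[p^\infty]$ is infinite. The maximal divisible subgroup $\calT^0$ of $\calT$ therefore strictly contains $H[p^\infty]$. Let $H'$ be the smallest formal subgroup containing $\calT^0$. We show that $d_{H'}\lesssim d_H$, which contradicts the maximality of $H$.

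We may assume that $d_{H'}(\alpha)\ne0$ for almost all $\alpha$. Fix finitely many generators $f$ of $I_H$, and let $\calM$ be the ideal generated by the coefficients of the $f(z+h')$ in the coordinates $h'$ of $H'$. Then $d_{H'}(\alpha)=\max_{g\in\calM}|g(\alpha)|$. For $g\in\calM\otimes\calO_{\overline K}$ and $\tau\in H'[p^\infty]$ put
$$\|g\|=\lim\frac{|g(\alpha)|}{d_{H'}(\alpha)}\le1,\qquad
\theta(\tau)=\lim\frac{d_H(\alpha+\tau)}{d_{H'}(\alpha)}=\max_f\|f(z+\tau)\|.$$
We must show that $\theta(0)=1$. Since $d_H$ is invariant under $\Gal(K)$ and under $H$, the function $\theta$ is invariant under translation by $\calT^0$. Since $\calM$ is finitely generated, one fixed coefficient of one $f(\alpha+h')$ has absolute value $d_{H'}(\alpha)$ for almost all $\alpha$. Lemma \ref{lem:dense} then gives $\sup\theta=1$.

The ring $B=R[[z]]\otimes_RR^{ur}$ is the strict henselization of $R[[z]]$, so it is Noetherian. Hence the ideal $\calM'=\{g\in\calM B:\|g\|<1\}$ is finitely generated. It is therefore stable under an open subgroup $G$ of $\Gal(K)$, and $\|\cdot\|\le\varepsilon$ on it for some $\varepsilon<1$.

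Given $\tau$, let $\varpi$ be a uniformizer of $K^{ur}(\tau)$ and let $e$ be the degree of this field over $K^{ur}$. Write $f(z+\tau)=\sum_{l<e}g_l\varpi^l$ with $g_l\in\calM B$. The terms with $g_l\notin\calM'$ have the distinct norms $|\varpi|^l$, and the others have norm at most $\varepsilon$. Thus
$$\max(\varepsilon,\|f(z+\tau)\|)=\max\bigl(\{\varepsilon\}\cup\{|\varpi|^l:g_l\notin\calM'\}\bigr).$$
It follows that $\max(\varepsilon,\theta)$ is $G$-invariant. It is then invariant under translation by all $G$-conjugates of $\calT^0$, and these generate $H'[p^\infty]$. So it is constant, equal to $1$, and $\theta(0)=1$.
\end{proof}

In particular, the discreteness hypothesis can be dropped for the whole divisible hull.

\begin{corollary}
If $X$ contains no $\Gamma$-coset of positive dimension, then there are $m$ and $\varepsilon>0$ such that every $\alpha\in\Gamma^{div}$ with $\dist(\alpha,X)\le\varepsilon$ lies in $\Gamma^{-m}$.
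\end{corollary}
\begin{proof}
For each $H_i\neq0$ in Theorem \ref{thm:backward}, the continuous function $d_{H_i}$ has no zero on the compact set $\Gamma^{-m}$, so it has a positive lower bound there.
\end{proof}

\begin{remark}
The number of cosets cannot be bounded. Take $X=\{z_1-z_2=p\}\subset\Gm^3$ and $\Gamma=\Gm^3(\IZ_p)$. The only cosets of positive dimension in $X$ are the fibres over the curve $z_1-z_2=p$, and infinitely many of them are $\Gamma$-cosets. So the finitely many translates of subtori in \cite[Theorem 2.9]{Ser3} have to be replaced by translates of finitely many subtori.
\end{remark}

\section{Unlikely intersections beyond formal Mordell--Lang}\label{sec:ZP}
\subsection{A linear statement}
From now on $K/\IQ_p$ is finite and $X=\Spf(A)$ is a subvariety of dimension $d\ge1$. Let $V$ be the $K$-vector space of functions on $X$ spanned by $1$ and the coordinates of $\log$.

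\begin{theorem}\label{thm:linear}
Let $S$ be the set of $x\in X(\IC_p)$ for which there are $K$-linearly independent $v_1,\dots,v_r\in V$ that vanish at $x$ and have linearly dependent differentials at $x$. Then $S$ is nowhere dense modulo $p$.
\end{theorem}

The functions $v_j$ may depend on $x$. The condition on differentials is automatic if $r>d$.

\begin{proof}[Proof of Theorem \ref{thm:ZP}]
Enlarge $K$ so that $\Gamma\subset\calF(K)$ and all formal subgroups are defined over $R$. Let $x$ lie on the $\Gamma$-coset $\gamma+H$. The coordinates of $\log_{\calF/H}-\log_{\calF/H}(\gamma)$ belong to $V$ and vanish at $x$, and they are linearly independent by hypothesis. Their differentials at $x$ are dependent exactly when the intersection is not transversal. Now apply Theorem \ref{thm:linear}.
\end{proof}

Extending $K$ was harmless, for the following reason. Choose a finite inclusion $R[[t_1,\dots,t_d]]\subset A$, and let $A'\supset A$ be a domain finite over $A$. If $c\in A'$ lies in no minimal prime of $pA'$, then its norm to $R[[t]]$ is not divisible by $\pi$ and is pointwise at most $|c|$. So being nowhere dense modulo $p$ is unaffected by extending $K$ or normalizing $A$, and one can always take $c\in R[[t]]$.

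\subsection{Functions near the boundary}\label{sec:boundary}
Suppose that $A$ is normal. Let $\ip$ be a minimal prime of $pA$ and let $\kappa$ be the fraction field of $A/\ip$. The field $\bigcap_j\kappa^{p^j}$ is finite: its nonzero elements have trivial divisor on the normalization of $A/\ip$, so it embeds in the residue field of that local ring.

Epp's theorem \cite{Epp} says that when this field is separable algebraic over the residue field of $R$, the ramification index of $R\subset A_\ip$ becomes $1$ after a finite extension of $K$ and normalization. The residue field of $R$ is perfect, so this persists under further extensions. We may therefore assume that $A$ is normal and that, for every $\ip$,
\begin{equation}\label{eq:epp}
\ip A_\ip=\pi A_\ip\qquad\text{and}\qquad\textstyle\bigcap_j\kappa^{p^j}=\IF_q:=R/\pi .
\end{equation}
The map $X\to\calF$ is now only finite, which will not matter.

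Fix $\ip$. For $c\in A\setminus\ip$ put $X_c=\{z\in X:|c(z)|>|\pi|\}$. These sets are nonempty and $X_{cc'}\subset X_c\cap X_{c'}$. We say that something holds \emph{near $\eta$} if it holds on some $X_c$, and we write $z\to\eta$ for the limit along these sets. Thus $z\to\eta$ means that $|c(z)|\to1$ for all $c\notin\ip$. Let $\calK$ be the ring of germs near $\eta$ of \emph{bounded} analytic functions defined over $K$.

\begin{lemma}\label{lem:field}
The ring $\calK$ is a field, and $|g|=\lim_{z\to\eta}|g(z)|$ is a discrete absolute value on it, with uniformizer $\pi$ and residue field $\kappa$. The convergence $|g(z)|/|g|\to1$ is uniform for $g\ne0$ in any finite-dimensional $K$-subspace of $\calK$. An analytic function on $X$ which vanishes near $\eta$ is zero.
\end{lemma}
\begin{proof}
We use de Jong's theorem \cite[Theorem 7.4.1]{dJ}: if a formal scheme formally of finite type over $R$ is flat and normal, then its functions are exactly the analytic functions bounded by $1$ on its generic fibre. In particular the generic fibre of $X$ is connected. It is also normal, which gives the last assertion.

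The set $X_c$ is the generic fibre of $A_c=A[[u]]/(cu-\pi)$, and $A_c[1/p]$ is normal because $X_c$ is. De Jong's theorem, applied to the normalization, shows that the bounded functions on $X_c$ form the ring $A_c[1/p]$. The ideal $\mathfrak q=(\ip,u)$ of $A_c$ has quotient $A/\ip$, and $\pi$ generates the maximal ideal of $(A_c)_{\mathfrak q}$. So each $g\in A_c$ satisfies $bg=0$ or $bg=\pi^jb'$ for some $b,b'\notin\mathfrak q$. Since $|b(z)|\to1$ for every $b\notin\mathfrak q$, the first assertion follows.

The unit ball of a finite-dimensional subspace is a finitely generated $R$-module, with finitely many classes modulo $\pi$. This gives the uniformity.
\end{proof}

Write $A=R[[z_1,\dots,z_N]]/I$, with the coordinates of $\calF$ among the $z_j$. We use \eqref{eq:epp} and the Jacobian criterion for power series over a perfect field \cite[Theorem 30.10]{Mat}. After renumbering the $z_j$, they give $f=(f_1,\dots,f_{N-d})$ generating $I$ locally at $\ip$, with $\det(\partial f_i/\partial z_j)_{j>d}\notin\ip$. Choose a multiple $\delta\in R[[z]]$ of this determinant such that $\delta\notin\ip$, such that $\delta I\subset(f)$, and such that $\delta$ lies in all other minimal primes of $pA$.

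Let $z$ be a point of the ambient ball with $|f(z)|<|\delta(z)|^2$. By Hensel's lemma there is a unique point $\pr(z)\in X$ which has the same first $d$ coordinates as $z$ and satisfies $|\pr(z)-z|<|\delta(z)|$. The map $\pr$ is analytic over $K$, and $|\pr(z)-z|\le|f(z)|/|\delta(z)|$.

Let $\partial_1,\dots,\partial_d$ be the derivations of $A[1/\delta]$ dual to $dz_1,\dots,dz_d$. Fix $\varepsilon<1$. As $z\to\eta$, the points $\pr(z+(s,0))$ with $s\in\IC_p^d$, $|s|\le\varepsilon$, tend to $\eta$ uniformly. Cauchy's estimate, with $\varepsilon\to1$, shows that the $\partial_a$ preserve $\calK$ and that
\begin{equation}\label{eq:cauchy}
|\partial^\alpha g/\alpha!|\le|g| .
\end{equation}
So they extend to the completion $\widehat\calK$, with the same bound.

Let $\breve K$ be the completion of $K^{ur}$, with valuation ring $\breve R$. For each $x\in X(\overline K)$ choose a uniformizer $\varpi$ of $\breve K(x)$, with Eisenstein polynomial $P\in\breve R[T]$ of degree $e$, and choose
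$$x(T)\in T\breve R[T]^N\quad\text{with}\quad x(\varpi)=x .$$
Then $P$ divides $f(x(T))$. Moreover, for $c\in R[[z]]$,
\begin{equation}\label{eq:order}
|c(x)|=|\varpi|^j>|\pi|\quad\Longrightarrow\quad c(x(T))\equiv T^j\cdot(\text{unit})\pmod\pi .
\end{equation}

Write $z\sim z'$ if $|z-z'|\le|\pi|^{1/(2q)}$. An \emph{arc} is a tuple $y(T)\in T\breve R[[T]]^N$ with $f(y(T))\equiv0$ and $\delta(y(T))\not\equiv0$ modulo $\pi$. If $|\delta(x)|>|\pi|^{1/4}$, then \eqref{eq:order} and Hensel's lemma in $\overline\IF_q[[T]]$ give an arc $y$ congruent to $x(T)$ modulo $(\pi,T^{\lceil e/2\rceil})$. Hence
\begin{equation}\label{eq:arc}
\text{every algebraic point $x$ near $\eta$ satisfies $x\sim y(\varpi)$ for some arc $y$.}
\end{equation}

\subsection{Frobenius and logarithms}\label{sec:frob}
Write $z^q=(z_1^q,\dots,z_N^q)$. On $X$ we have $f(z^q)\equiv0\bmod\pi$, so $\phi(z)=\pr(z^q)$ is defined near $\eta$. It satisfies $\phi(z)\sim z^q$, and $\phi(z)\to\eta$ as $z\to\eta$. Thus $\phi^*$ is a $K$-linear isometric endomorphism of $\calK$.

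Let $\calD$ be the $K$-span of the coordinates of the functions $\log(z^{q^j})$, $j\ge0$, on the ambient ball. These are quasi-logarithms as in \cite{Kat}. Each $F\in\calD$ vanishes at $0$ and has bounded partial derivatives. Also $F(z)-F(z')$ is bounded for $z\sim z'$, since $\log$ is a homomorphism.

The endomorphism ring of the special fibre of $\calF$ is finite over $\IZ_p$. So the isogeny $z\mapsto z^q$ is a root of a polynomial $\sum a_jT^j\in\IZ_p[T]$ with $a_0\ne0$. The sum of the $[a_j](z^{q^j})$ in $\calF$ is then divisible by $\pi$, and therefore $\sum a_j\log(z^{q^j})$ is bounded. Passing to germs near $\eta$, we see that $(\calD+\calK)/\calK$ has finite dimension over $K$ and that $\phi^*$ acts bijectively on it. Choose a basis $\mathbf F=(F_1,\dots,F_\nu)$ of this space in $\calD$. Then
\begin{equation}\label{eq:frob}
\mathbf F\circ\phi=B\mathbf F+\mathbf g,\qquad B\in\mathrm{GL}_\nu(K),\quad\mathbf g\in\calK^\nu .
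\end{equation}
The next lemma is a form of Dwork's transfer principle.

\begin{lemma}\label{lem:exact}
Let $F=\sum\mu_jF_j$ with $\mu_j\in K$. Suppose that $h\in\widehat\calK$ satisfies $\partial_ah=\partial_aF$ for all $a$. Then all $\mu_j$ vanish and $h\in K$.
\end{lemma}
\begin{proof}
Scale so that $|h|\le1$. For $\alpha\ne0$ the function $F_\alpha=\partial^\alpha F/\alpha!$ lies in $A[1/\pi\delta]$, and $|F_\alpha|\le1$ by \eqref{eq:cauchy}. By normality and the choice of $\delta$, it lies in $A[1/\delta]$. Let $C\ge1$ bound $|F(z)-F(z')|$ for $z\sim z'$.

Let $y$ be an arc and let $j\ge1$. As $|T|\to1$ we have $|\delta(y(T))|\to1$, so $\pr y(T)$ is defined and $\pr y(T)\sim y(T)$. By Taylor's formula, the $j$-th divided derivative of $F(\pr y(T))$ is a finite $\breve R[[T]]$-linear combination of the $F_\alpha(\pr y(T))$. It is therefore bounded by $1+o(1)$. The $j$-th divided derivative of $F(y(T))-F(\pr y(T))$ is bounded by $C|T|^{-j}$.

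By the maximum principle, the $j$-th coefficient of the power series $F(y(T))$ is bounded by $C$. Thus $|F(y(T))|\le C$ for every arc, and \eqref{eq:arc} shows that $F$ is bounded near $\eta$. So $F\in\calK$, and all $\mu_j$ vanish.

Now all divided derivatives of $h$ vanish. Since $z_1,\dots,z_d$ is a $p$-basis of $\kappa$, the reduction of $h$ lies in $\bigcap\kappa^{p^j}=\IF_q$. Subtracting a lift, dividing by $\pi$ and repeating gives $h\in R$.
\end{proof}

For $\Psi\in\calK[Y_1,\dots,Y_\nu]$ put $\widetilde\Psi(z)=\Psi(z,\mathbf F(z))$. Define
$$\nabla_a=\partial_a+\sum_j(\partial_aF_j)\frac{\partial}{\partial Y_j},$$
and let $\phi$ act on $\calK[Y]$ by $\phi^*$ on coefficients and by $Y\mapsto BY+\mathbf g$. The $\nabla_a$ commute, and
$$\widetilde{\nabla_a\Psi}=\partial_a\widetilde\Psi,\qquad\widetilde{\phi\Psi}=\widetilde\Psi\circ\phi .$$

\subsection{Norms attached to a point}
Suppose that Theorem \ref{thm:linear} fails. By prime avoidance, the ideal $\{c\in A:|c|\le|\pi|\text{ on }S\}$ lies in one minimal prime $\ip$ of $pA$. For this $\ip$ the set $S$ meets every $X_c$. It does so in algebraic points, because for fixed $v_j$ the defining conditions cut out an analytic subset over $K$. Fix an ultrafilter on $S\cap X(\overline K)$ along which $x\to\eta$.

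We consider families indexed by $x$, and identify two families which agree for almost all $x$. Let $E$ be the set of families $g=(g'_x/g''_x)$ in $\calK$, where $g'_x$ and $g''_x\ne0$ range over some finite-dimensional $K$-subspace of $\calK$ independent of $x$. This is a field, stable under the $\partial_a$ and $\phi^*$. It contains $\calK$ and all families with values in $K$. We usually omit the index $x$. We need two properties of $E$.
\begin{enumerate}
\item[(E1)] If $g\ne0$, the $g_x$ are analytic on a common $X_c$, and $|g_x(z)|/|g_x|\to1$ as $z\to\eta$, uniformly in $x$. In particular $g_x(x)\ne0$ for almost all $x$.
\item[(E2)] If $|g_x|$ is bounded, then $g_x$ converges to an element of $\calK$.
\end{enumerate}
The first follows from Lemma \ref{lem:field}. For the second, scale so that $|g_x''|=1$ and use the local compactness of $K$.

Fix an integer $l\ge2$. On the region $|\varpi|^l\le|T|\le|\varpi|^{1/q}$, $s\in\calO_{\IC_p}^d$, put
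$$\widehat x(T,s)=\pr\bigl(x(T)+(P(T)s,0)\bigr).$$
On this region $|P(T)|\le|\pi|^{1/q}$. For $c\notin\ip$ and almost all $x$, \eqref{eq:order} gives $|c(x(T))|\ge|c(x)|^l$. Hence for almost all $x$ the map $\widehat x$ is defined and analytic, with $\widehat x(T,s)\sim x(T)$, and its values tend to $\eta$ uniformly.

For an analytic function $G(T,s)$ and a rational $\tau\in[1/q,l]$, let $|G|_\tau$ be the supremum of $|G|$ over $|T|=|\varpi|^\tau$, $|s|\le1$. This norm is multiplicative, its logarithm is convex in $\tau$, and $|P|_\tau=|\pi|^{\min(\tau,1)}$. For $\Psi\in E[Y]$ we obtain a family of reals
$$|\Psi|_\tau=|\widetilde\Psi\circ\widehat x|_\tau ,$$
which does not depend on $l$. By (E1), $|g\Psi|_\tau=(1+o(1))|g||\Psi|_\tau$ for $g\in E$. The derivative of $\widetilde\Psi\circ\widehat x$ in $s_a$ is $P\cdot(\partial_a\widetilde\Psi)\circ\widehat x$, so
\begin{equation}\label{eq:nabla}
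|\nabla_a\Psi|_{1/q}\le|\pi|^{-1/q}|\Psi|_{1/q}.
\end{equation}

Fix $k\ge1$. Let $\calP$ be the space of polynomials of degree at most $k$ in $E[Y]$, and let $D=\binom{k+\nu}{\nu}$ be its dimension. For $Q\in K[Y]$ of degree at most $k$, with divided derivatives $Q^{[\beta]}$, put
$$\|Q\|_x=\max_\beta\ \sup_{|T|\le|\varpi|^{1/q}}\bigl|Q^{[\beta]}(\mathbf F(x(T)))\bigr| .$$
This is a norm, and the operators $\partial/\partial Y_j$ do not increase it. As $K$ is discretely valued, it has an orthogonal basis $Q_1,\dots,Q_D$, depending on $x$, with $|\pi|<\|Q_i\|_x\le1$. These families form an $E$-basis of $\calP$. The following comparison is a metric version of the Ostrowski--Kolchin theorem on the independence of primitives.

\begin{lemma}\label{lem:compare}
There is a constant $C\ge1$ such that for all $\Psi=\sum c_iQ_i\in\calP$ and all rational $\tau\ge1/q$,
$$|\Psi|_\tau\lesssim C\max_i|c_i|\qquad\text{and}\qquad\max_i|c_i|\lesssim C|\Psi|_{1/q}.$$
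\end{lemma}
\begin{proof}
The difference $\mathbf F(\widehat x(T,s))-\mathbf F(x(T))$ is bounded independently of $x$ and $\tau$. Expanding the $Q_i$ at $\mathbf F(x(T))$ gives the first inequality.

For $c\in\calK^D$ put $|c|_\infty=\lim|\sum c_iQ_i|_{1/q}$. This is a bounded $\calK$-seminorm, so it extends to $\widehat\calK^D$. We claim that the extension is a norm.

The matrices of the $\partial/\partial Y_j$ in the basis $Q_i$ are bounded, so they converge to commuting nilpotent matrices $M_j$ over $K$. By \eqref{eq:nabla} and the first inequality, the operators
$$\nabla_a^\infty=\partial_a+\sum_j(\partial_aF_j)M_j$$
are bounded for $|\cdot|_\infty$. They therefore preserve its kernel. Use coordinates over $K$ in which the $M_j$ are strictly upper triangular. If the kernel is nonzero, choose $c\ne0$ in it whose last nonzero coordinate has minimal index, and scale that coordinate to $1$. By minimality $\nabla_a^\infty c=0$ for all $a$.

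Suppose that the coordinates of $c$ after the $i$-th lie in $K$. Then $(M_jc)_i\in K$ and $\partial_ac_i=-\sum_j(M_jc)_i\,\partial_aF_j$. Lemma \ref{lem:exact} gives $(M_jc)_i=0$ and $c_i\in K$. By descending induction, $c\in K^D$ and $M_jc=0$ for all $j$.

Let $Q$ be the family of polynomials over $K$ corresponding to $c$. Then $\|Q\|_x$ is bounded away from $0$, while $\|\partial Q/\partial Y_j\|_x\to0$. So the terms with $\beta\ne0$ in the definition of $\|Q\|_x$ tend to $0$, and Taylor expansion gives $|Q|_{1/q}=\|Q\|_x+o(1)$. This contradicts $|c|_\infty=0$ and proves the claim.

Since $\widehat\calK$ is complete, $|\cdot|_\infty$ is equivalent to the maximum norm. Given $\Psi\ne0$, divide it by its largest coefficient $c_i$. By (E2) the coefficients then converge to some $c\in\calK^D$ of maximum norm $1$, and $|\Psi|_{1/q}\to|c|_\infty$ by the first inequality. The second inequality follows.
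\end{proof}

\begin{lemma}[Schwarz lemma]\label{lem:schwarz}
Let $\Psi\in\calP$ and $M\ge0$. If $\widetilde\Psi$ vanishes to order at least $M$ at $x$ for almost all $x$, then $|\Psi|_1\lesssim|\pi|^{M/2}|\Psi|_{1/q}$.
\end{lemma}
\begin{proof}
At a root $\varpi'$ of $P$, the point $\widehat x(\varpi',s)=x(\varpi')$ is a conjugate of $x$. Since $\widetilde\Psi$ is defined over $K$, it vanishes to order at least $M$ there. Thus $\widetilde\Psi\circ\widehat x=P^MG$ with $G$ analytic.

By Lemma \ref{lem:compare}, $|G|_l\lesssim C'|G|_{1/q}$, where $C'=C^2|\pi|^{-M}$ does not depend on $l$. Convexity gives $|G|_1\lesssim C'^{1/l}|G|_{1/q}$. As $l$ is arbitrary, $|G|_1\lesssim|G|_{1/q}$. Finally $|P|_1/|P|_{1/q}=|\pi|^{1-1/q}\le|\pi|^{1/2}$.
\end{proof}

\begin{lemma}\label{lem:return}
For $\Psi\in\calP$ we have $|\phi\Psi|_{1/q}\le|\Psi|_1$ for almost all $x$.
\end{lemma}
\begin{proof}
Let $\sigma\in\Gal(K)$ lift the $q$-power Frobenius, and let it act on $\IC_p$ by continuity. Take $|T|=|\varpi|^{1/q}$ and $|s|\le1$, and put
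$$T'=\sigma^{-1}(T^q),\qquad z=\sigma^{-1}\phi(\widehat x(T,s))\in X .$$
Then $|T'|=|\varpi|$ and $x(T)^q\equiv\sigma(x(T'))\bmod\pi$, so $z\sim x(T')$. Since $|P(T)|^q=|\pi|$, the first $d$ coordinates of $z$ and of $x(T')$ agree modulo $\pi$.

We have $|P(T')|=|\pi|$ unless $T$ lies in one of finitely many residue discs of its circle, and omitting these discs does not change the supremum. For the remaining $T$, the uniqueness in Hensel's lemma gives $z=\widehat x(T',s')$ with $|s'|\le1$. Hence $|\widetilde\Psi(\phi(\widehat x(T,s)))|=|\widetilde\Psi(z)|\le|\Psi|_1$.
\end{proof}

\subsection{The descent}
\begin{proof}[Proof of Theorem \ref{thm:linear}]
We keep the assumption that the theorem fails. For each $x$ choose $v_1,\dots,v_r$ as in the definition of $S$. The number $r\ge1$ is the same for almost all $x$. Since $V$ is finite-dimensional, we can write $v_j=\widetilde\Phi_j$ with $\Phi_j=\Lambda_j(Y)+g_j$, where $\Lambda_j$ is a family of linear forms over $K$ and $g_j\in E$.

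The $\Lambda_j$ are linearly independent for almost all $x$. Otherwise a nontrivial combination of the $v_j$ would be a nonzero element of $E$ vanishing at $x$, contrary to (E1). Hence $r\le\nu$, and the ideal $J=(\Phi_1,\dots,\Phi_r)$ of $E[Y]$ satisfies
$$\dim_E\calP/(\calP\cap J)\le(k+1)^{\nu-r}.$$
The matrix $(\nabla_a\Phi_j)=(\partial_av_j)$ has entries in $E$, and its $r\times r$ minors vanish at $x$. By (E1) it has rank less than $r$ over $E$. So the derivations in $\Theta=\bigoplus_aE\nabla_a$ which kill all $\Phi_j$ form a subspace $\Theta_0$ of codimension at most $r-1$. These derivations preserve $J$.

\emph{Auxiliary polynomials.} Let
$$W_m=\{\Psi\in\calP:\nabla^\alpha\Psi\in J\text{ for all }|\alpha|<m\}.$$
This is an $E$-subspace by Leibniz's rule. If $\Psi\in W_m$, then $\widetilde\Psi$ vanishes to order at least $m$ at $x$ for almost all $x$.

For $\Psi\in W_m$ and $\xi_i\in\Theta$, the class of $\xi_1\cdots\xi_m\Psi$ modulo $J$ is $E$-linear in $\Psi$, and is symmetric and $E$-multilinear in the $\xi_i$. It vanishes if $\xi_1\in\Theta_0$, because $\xi_2\cdots\xi_m\Psi\in J$. Thus $W_m/W_{m+1}$ embeds in $\mathrm{Hom}_E(\mathrm{Sym}^m(\Theta/\Theta_0),\calP/(\calP\cap J))$. Summing over $m<M$ gives
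$$\codim W_M\le M^{r-1}(k+1)^{\nu-r}.$$
Put $b=\min(1,|\det B|)$, with $B$ as in \eqref{eq:frob}. Choose an integer $\mu$ with $|\pi|^{\mu/4}\le b/2$, and take $M=\mu k$. The codimension of $W_M$ is then $O(k^{\nu-1})$, while $D\ge k^\nu/\nu!$. Fix $k$ so large that $\dim W_M\ge D/2$.

\emph{Volumes.} For an $E$-basis $\underline\Psi=(\Psi_1,\dots,\Psi_D)$ of $\calP$, put
$$\vol(\underline\Psi)=\lim\frac{\prod_i|\Psi_i|_{1/q}}{|\det\underline\Psi|},$$
the determinant being taken in the basis $(Q_i)$. By Lemma \ref{lem:compare}, the basis $(Q_i)$ has finite volume and every basis has volume at least $C^{-D}$. We obtain a contradiction by showing that any finite volume can be halved.

First we move half of the basis into $W_M$. Take a nonzero $w=\sum c_i\Psi_i\in W_M$, choose $i$ with $|c_i||\Psi_i|_{1/q}$ maximal for almost all $x$, and replace $\Psi_i$ by $w/c_i$. The determinant is unchanged and $|w/c_i|_{1/q}\lesssim|\Psi_i|_{1/q}$, so the volume does not increase. Repeat this with $w$ in the span of the vectors not yet replaced. This can be done $\dim W_M$ times, so we may assume that at least $D/2$ of the $\Psi_i$ lie in $W_M$.

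Now apply $\phi$. We use Lemma \ref{lem:return}, and then Lemma \ref{lem:schwarz} with order $M$ for these vectors and order $0$ for the others. This gives
$$\prod_i|\phi\Psi_i|_{1/q}\lesssim|\pi|^{MD/4}\prod_i|\Psi_i|_{1/q}.$$
In the monomial basis, the matrix of $\phi$ is block triangular with blocks $\mathrm{Sym}^jB$ for $j\le k$. Its determinant is a power of $\det B$ with exponent between $0$ and $kD$. Since $\phi^*$ is isometric, $|\det\phi\underline\Psi|\ge b^{kD}|\det\underline\Psi|$. Thus $\phi\underline\Psi$ is again a basis, and
\[\vol(\phi\underline\Psi)\le\bigl(|\pi|^{\mu/4}/b\bigr)^{kD}\vol(\underline\Psi)\le\tfrac12\vol(\underline\Psi).\qedhere\]
\end{proof}

\begin{remark}\label{rem:sharp}
Let $X\subset\Gm^d\times\Gm^{n-d}$ be the graph of a tuple of power series. Its intersections with the torsion cosets of $0\times\Gm^{n-d}$ are dense modulo $p$, by Lemma \ref{lem:dense}. So the last assertion of Theorem \ref{thm:ZP} fails in codimension $d$.
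\end{remark}

\section{Curves and $p$-adic weights}\label{sec:app}
\subsection{Curves}
Let $d=1$. We normalize $X$ as in \eqref{eq:epp} and use the notation of Sections \ref{sec:boundary} and \ref{sec:frob} for each $\ip$. The normalization of $A/\ip$ is $\IF_q[[T]]$. Lifting the images of the $z_j$ gives an arc $y_0$ with $\pr y_0(T)\to\eta$ as $|T|\to1$. Modulo $\pi$, every arc factors through $A/\ip$, and so is a reparametrization of $y_0$. By \eqref{eq:arc}, for $F\in\calD$,
\begin{equation}\label{eq:bounded}
F\in\calK\iff F(y_0(T))\text{ is bounded}.
\end{equation}

\begin{lemma}\label{lem:line}
Let $u:X\to\calG=\calF/H$ be the projection. Suppose that $\log u=w_0+vw_1$, with constant vectors $w_0$ and $w_1\neq0$ and with $v\in V$. If $v\notin\calK$ for some $\ip$, then $u(X)$ lies in a coset of dimension at most one.
\end{lemma}
\begin{proof}
An analytic function without zeros on an annulus $\varepsilon\le|T|<1$ is bounded. So \eqref{eq:bounded} shows that $v\circ\pr\circ y_0$ has zeros with $|T|\to1$, and $v$ has infinitely many zeros. Let $x_0$ be one of them, and extend $K$ to make it rational. The map $u'=u-u(x_0)$ is not constant, so it has finite fibres. It therefore sends the zeros of $v$ to infinitely many torsion points of $\calG$.

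Let $Z\subset\calG$ be defined by the kernel of $u'^*:\calO(\calG)\to A/\pi$. Each component of the special fibre of $X$ is either contracted by $u'$ or finite over $\calG$, so $Z$ has Krull dimension at most one. Our torsion points lie within distance $|\pi|$ of $Z$.

Apply Theorem \ref{thm:backward} to $Z$, with $\Gamma=0$ and $\lambda=|\pi|^{-1/2}$. Infinitely many of our points lie on a single coset $\gamma+H'$ on which $\dist(\cdot,Z)\le|\pi|^{1/2}$. The special fibre of $H'$ then maps finitely into $Z$, so $\dim H'\le1$. The map $X\to\calG/H'$ has an infinite fibre, hence is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
(1) Enlarge $K$ as in the proof of Theorem \ref{thm:ZP}. Let $X$ meet $\gamma+H$ non-transversally at $x$. Let $U\subset V$ be spanned by the coordinates of $\log_{\calF/H}-\log_{\calF/H}(\gamma)$, so that all its elements vanish at $x$. We have $U\ne0$, since $X$ is connected and lies in no proper coset.

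If $\dim U\ge2$ or $\codim H=1$, then $x$ belongs to the set $S$ of Theorem \ref{thm:linear}. Otherwise $\dim U=1$ and $\codim H\ge2$, and Lemma \ref{lem:line} gives $U\subset V\cap\calK$ for every $\ip$. By Lemma \ref{lem:field}, the nonzero elements of $V\cap\calK$ have no zeros on some fixed $X_c$. So the set of all our points $x$ is nowhere dense modulo $p$. For a finite inclusion $R[[t]]\subset A$, this means that $|t(x)|\le\varepsilon$ for a fixed $\varepsilon<1$.

Each $x$ is a zero of some nonzero $v\in V$. The norm of $v$ to the $t$-disc is a nonzero analytic function which depends continuously on $v$. Its number of zeros in $|t|\le\varepsilon$, counted with multiplicity, is locally constant on the compact projective space of $V$, and so is bounded. Thus $[K(x):K]$ is bounded. We conclude because $K$ has only finitely many extensions of each degree.

(2) If $\log y_0(T)$ were bounded, then for large $j$ the image of $y_0$ in $\calF$ would satisfy $[p^j]y_0=\exp(p^j\log y_0)\equiv0\bmod\pi$. This is impossible, since $[p^j]$ and $X\to\calF$ are finite. So $V\not\subset\calK$. By Lemma \ref{lem:line} with $H=0$, two coordinates $v,v'$ of $\log$ are linearly independent modulo constants on $X$.

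Put $r=2\rho+1$. The logarithms of any $x_1,\dots,x_r\in X\cap\Gamma'^{div}$ satisfy $\rho+1$ independent relations $\sum a_i\log x_i=0$ with $a_i\in\IQ_p$. The corresponding $r+1$ functions $\sum a_iv(x_i)$ and $\sum a_iv'(x_i)$ are linearly independent on every geometric component of $X^r$.

Let $t$ be a finite map from $X$ to the disc. After a finite extension of $K$, apply Theorem \ref{thm:linear} to these components. We obtain $c\in R[[t_1,\dots,t_r]]$, not divisible by $\pi$ and independent of $\Gamma'$, such that
$$|c(t(x_1),\dots,t(x_r))|\le|p|\qquad\text{for all }x_1,\dots,x_r\in X\cap\Gamma'^{div}.$$
Let $c$ have a unit coefficient in multidegree $(j_1,\dots,j_r)$, let $j=\sum j_i$, and choose $\varepsilon<1$ with $\varepsilon^j>|p|$. Suppose that $t(X\cap\Gamma'^{div})$ contains $j+1$ points at mutual distances greater than $\varepsilon$. Form the iterated divided difference of $c$ of order $(j_1,\dots,j_r)$ at these points. It is congruent to the chosen coefficient modulo $\mathfrak m_{\IC_p}$, so it is a unit. But its absolute value is at most $|p|\varepsilon^{-j}<1$.

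Hence $t(X\cap\Gamma'^{div})$ is covered by $j$ discs of radius $\varepsilon$. After an unramified extension and a general linear change of coordinates on $\calF$, each coordinate is a finite map on $X$. Applying the above to all $n$ coordinates finishes the proof.
\end{proof}

\subsection{$p$-adic weights}
Let $p$ be odd. As in \cite[Section 3]{Ser3}, view $\Gm^n$ as the space of characters $\chi=(\chi_1,\dots,\chi_n)$ of $(1+p\IZ_p)^n$. The weights of $\chi$ are the numbers $w_i(\chi)=\log\chi_i(1+p)/\log(1+p)$, and $\chi$ is locally algebraic when all of them are integers. On a one-dimensional family, two relations among the weights already bound the field of values of $\chi$, even if the relations vary.

\begin{corollary}
Let $\mathcal Z\subset\Gm^n$ be a subvariety of dimension one lying in no proper coset. There is a finite extension of $\IQ_p$ containing the values of every $\chi\in\mathcal Z$ whose weights satisfy two independent relations $\sum_ia_iw_i(\chi)=a_0$ with coefficients in $\IQ_p$.
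\end{corollary}
\begin{proof}
Such a $\chi$ lies on a $\Gamma$-coset of codimension two for $\Gamma=\Gm^n(\IZ_p)$. Apply Theorem \ref{thm:curves}(1).
\end{proof}

\subsection{More general density questions}
Call a component of the intersection of $X$ with a $\Gamma$-coset $\gamma+H$ \emph{atypical} if its dimension exceeds $d-\codim H$. A full formal analogue of the Zilber--Pink conjecture would be a positive answer to the following.

\begin{question}
Let $X$ be as in Theorem \ref{thm:ZP}. Is there a finite extension $L/K$ such that every maximal atypical component has an $L$-point?
\end{question}

Theorem \ref{thm:curves} answers this for $d=1$, and we leave it open for $d\ge2$. Theorem \ref{thm:ZP} confines all atypical components to the tube around a nowhere dense closed subscheme of the special fibre. Our argument does not continue inside that tube, because there the lift of Frobenius no longer acts isometrically on the coefficients of the auxiliary polynomials.

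\end{document}
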